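\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newcommand{\R}{\mathcal{R}}
\newcommand{\p}{\ensuremath{\mathrm{P}}}
\newcommand{\np}{\ensuremath{\mathrm{NP}}}
\newcommand{\fpt}{\ensuremath{\mathrm{FPT}}}
\newcommand{\wone}{\ensuremath{\mathrm{W[1]}}}
\newcommand{\var}[1]{\mathit{#1}}

\title{Guess and Count: Short Proofs for Strategic Campaigns in
Apportionment Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An apportionment method turns the vote counts of parties into parliamentary
seats. Bredereck et al.\ showed that one can decide in polynomial time whether
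changing a limited number of votes achieves a given goal for a party. Their
result covers divisor sequence methods, the largest-remainder method, and
first-past-the-post, with electoral thresholds, and its proof treats the methods
and goals in a series of separate cases. We prove all cases at once, using one
lemma and an eight-line procedure that guesses the new vote counts and checks
them with six counters. The procedure extends directly to multiple districts. We
also give short proofs of the accompanying hardness results, except for three
claims that we show to be false unless $\p=\np$ or $\fpt=\wone$.
\end{abstract}

\section{Introduction}

In an apportionment election, the seats of a parliament are divided among
parties according to the votes they receive~\cite{BY,Puk}. Often a party must
reach an electoral threshold to take part in this division, and often the
division is carried out separately in several districts. A \emph{strategic
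campaign} changes a limited number of votes in order to help or harm a
distinguished party. Deciding whether such a campaign can succeed amounts to
measuring how close an election was.

The main result of Bredereck et al.~\cite{Tamper} is that this question can be
answered in polynomial time in a single district, for all the goals and methods
they consider and for every threshold. Their proofs analyze what an optimal
campaign looks like: who should receive the votes, who should lose them, and
which parties should be pushed across the threshold. The answers depend on the
method and on the goal. We show that this analysis is unnecessary. It suffices
that the outcome of \emph{any} campaign can be checked one party at a time.

\paragraph{Related Work}
The complexity of bribery was first studied by Faliszewski et al.~\cite{FHH}.
The article~\cite{Tamper} builds on papers by Bredereck et al.~\cite{IJCAI}, who
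do not consider thresholds, and by Lau{\ss}mann et al.~\cite{LRS}, who add
thresholds and the second-chance mode. We know of no simpler proofs than those
in these three papers. Barr et al.~\cite{BAK,BHAK} study bribery for coalitions,
in a model where seat shares are not rounded.

Our ingredients have precedents. Describing an apportionment by a cutoff is
standard~\cite{BY,Puk}, and we regard Lemma~\ref{lem:claims} as folklore. The
closest earlier argument is the proof of Theorem~5 in~\cite{Tamper}, which
guesses a cutoff for constructive winner bribery. Barr et al.\ keep track of the
number of votes above the threshold in their dynamic programs. Guessing while
storing only running sums is the classical reason why unary subset sum is in
nondeterministic logarithmic space (see Kane~\cite{Kane} for the history). Our
reductions reuse three devices from~\cite{Tamper}: the bin gadget, the blocker
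party, and parties that are one vote short of the threshold.

\paragraph{Our Contribution}
We give one short proof of the single-district result
(Theorem~\ref{thm:main}). It replaces Theorems~1--5, Propositions~1--4, and
Lemmas~1 and~2 of~\cite{Tamper}.\footnote{All numbers refer to the arXiv version
of January 2026.} The proof has no exchange argument and no recurrence, and the
goal matters only in the last line of the algorithm. The same algorithm handles
multiple districts (Theorem~\ref{thm:multi}). The gain is in the proof: our
running time is a polynomial of high degree, and we do not propose the algorithm
for experiments.

We also shorten the hardness side of the classification. A single reduction
gives both \np-hardness and \wone-hardness of multi-district winner bribery for
divisor sequence methods and the largest-remainder method
(Theorem~\ref{thm:hard}). The second-chance mode needs no comparison of bribing
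strategies (Theorem~\ref{thm:second}).

We do not reprove Theorems~7 and~9 of~\cite{Tamper} or the \wone-hardness part
of its Theorem~10. These assert hardness of problems for which we give
polynomial-time or fixed-parameter algorithms. Section~\ref{sec:multi} locates
the errors. Every other theorem and proposition of~\cite{Tamper} is proved below
at full strength.

\section{Preliminaries}

Let $[t]=\{1,\dots,t\}$ and $[t]_0=\{0,\dots,t\}$.

\subsection{Useful Computational Problems}

The hardness proofs rely on the following three published results.
\begin{itemize}
\item \textsc{Vertex-Cover} asks whether some $k$ vertices of a graph meet all
its edges. It is \np-hard on graphs of maximum degree three~\cite{GJS}.
\item \textsc{Unary-Bin-Packing} asks whether items $e$ with sizes $u_e\in[b]$,
given in unary, fit into $k$ bins of capacity $b$. It is \np-hard~\cite{GJ}, and
\wone-hard with respect to $k$~\cite{JKMS}.
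\item \textsc{Hitting-Set} asks, for sets $S_1,\dots,S_r\subseteq U$ and
$1\le K\le|U|$, whether some $K$ elements of $U$ meet every $S_j$. It is
\np-hard~\cite{Karp}.
\end{itemize}

\subsection{Apportionment Procedures}

We use the model of~\cite{Tamper}. There are parties $P_1,\dots,P_m$, a list of
$n$ votes that rank them, a threshold $\tau\ge0$, and $\kappa\ge1$ seats, with
$m,\kappa<n$. Votes are listed individually, so $n$ is at most the input length.

Let $x_i$ be the number of votes that rank $P_i$ first. We call
$(x_1,\dots,x_m)$ the \emph{vote distribution} and say that $P_i$
\emph{qualifies} if $x_i\ge\tau$. In the \emph{top-choice mode}, the
\emph{support} of $P_i$ is $\sigma(x_i)$, where $\sigma(x)=x$ if $x\ge\tau$ and
$\sigma(x)=0$ otherwise. The \emph{total support} is $N=\sum_i\sigma(x_i)$. The
seat allocation is defined only if some party qualifies, that is, if $N\ge1$.
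Seats go to qualified parties by one of the following methods, with ties
resolved in favor of the smaller index.

\paragraph{Divisor sequence methods}
Fix polynomial-time computable numbers $1\le d_1<d_2<\cdots$. Each of the
$\kappa$ largest fractions $x_i/d_j$, $j\in[\kappa]$, earns its party a seat.
The D'Hondt and Sainte-Lagu\"e methods are examples.

\paragraph{Largest-remainder method (LRM)}
Party $P_i$ first receives the integer part of its share $\kappa x_i/N$. The
seats left over go, one each, to the parties whose shares have the largest
fractional parts.

\paragraph{First-past-the-post (FPTP)}
The party with the most votes receives all seats.

\subsection{Strategic Campaigns and Apportionment Bribery Problems}

Fix a method $\R$. We are given an election as above, a distinguished party
$P^*$ (at any position in the tie-breaking order), a budget $K$, and, for the
first two problems below, a number $\ell$. A \emph{campaign} replaces at most
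$K$ votes by arbitrary ones. We ask whether some campaign yields a seat
allocation $\alpha$ that meets the following goal.
\begin{center}
\begin{tabular}{lll}
\toprule
One district & Several districts & Goal\\
\midrule
$\R$-AB & $\R$-MAB & $\alpha(P^*)\ge\ell$\\
$\R$-DAB & $\R$-DMAB & $\alpha(P^*)\le\ell$\\
$\R$-AWB & $\R$-MAWB & $\alpha(P^*)>\alpha(P)$ for all $P\ne P^*$\\
$\R$-DAWB & $\R$-DMAWB & $\alpha(P^*)<\alpha(P)$ for some $P\neq P^*$\\
\bottomrule
\end{tabular}
\end{center}
Here AB stands for apportionment bribery, and D, M, and W for destructive,
multi-district, and winner. In the multi-district problems, each district has
its own set of parties, votes, threshold, and number of seats. The budget is
shared, and $\alpha$ adds up the seats from all districts.

\section{Classical Top-Choice Mode}

\subsection{Single-District Case}

We first put all methods into one form. Given $N\ge1$, let the \emph{value} of a
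triple $(x,i,j)\in C=[n]_0\times[m]\times[\kappa]$ be
\[
f(x,j)=
\begin{cases}
x/d_j & \text{for a divisor sequence method,}\\
\kappa x/N-j & \text{for LRM,}\\
x & \text{for FPTP.}
\end{cases}
\]
Order $C$ by decreasing value, breaking ties by smaller $i$ and then by
smaller~$j$. This is a linear order, which we denote by $\preceq_N$. In a vote
distribution, each qualified party $P_i$ makes the $\kappa$ \emph{claims}
$(x_i,i,1),\dots,(x_i,i,\kappa)$.

\begin{lemma}\label{lem:claims}
In a vote distribution with total support $N\ge1$, each party receives as many
seats as it has claims among the first $\kappa$ claims under $\preceq_N$.
\end{lemma}

\begin{proof}
For divisor sequence methods, this is the definition. For FPTP, the $\kappa$
claims of the strongest party come first. For LRM, a qualified party $P_i$ has
$\lfloor\kappa x_i/N\rfloor$ claims of nonnegative value, one for each seat it
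receives at first. If seats are left over, then each qualified party has exactly
one claim with value in $[-1,0)$, and this value is the fractional part of its
share minus one. These claims come next, in the order in which LRM hands out the
remaining seats.
\end{proof}

\begin{example}
Under LRM with $\kappa=4$, $\tau=0$, and vote distribution $(5,3,2)$, the claims
of the three parties have values $(\mathbf{1},\mathbf{0},-1,-2)$,
$(\mathbf{0.2},-0.8,-1.8,-2.8)$, and $(\mathbf{-0.2},-1.2,-2.2,-3.2)$. The first
four claims are in bold, and the allocation is $(2,1,1)$.
\end{example}

For a \emph{cutoff} $c\in C$, let $g_{N,c}(i,x)$ be the number of $j\in[\kappa]$
with $(x,i,j)\preceq_N c$ if $x\ge\tau$, and let it be $0$ otherwise. This is
the number of claims up to $c$ that $P_i$ makes when it has $x$ votes. Once $N$
and $c$ are fixed, it does not depend on the other parties. The nondeterministic
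Algorithm~\ref{alg} therefore guesses $N$ and $c$ first and verifies them at the
end. We write $(p_1,\dots,p_m)$ for the vote distribution before the campaign.

\begin{algorithm}[h]
\caption{for $\R$-AB, $\R$-DAB, $\R$-AWB, and $\R$-DAWB}\label{alg}
\begin{algorithmic}[1]
\STATE set $\var{cost}$, $\var{own}$, $\var{rival}$ to $0$
\STATE \textbf{guess} $N\in[n]$ and $c\in C$; set $\var{votes}$,
  $\var{support}$, $\var{seats}$ to $0$
\STATE \textbf{for} each party $P_i$ in turn \textbf{do}
\STATE \quad \textbf{guess} its new vote count $x\in[n]_0$;
  let $s\gets g_{N,c}(i,x)$
\STATE \quad add $(x,\sigma(x),s,\max\{p_i-x,0\})$ to
  $(\var{votes},\var{support},\var{seats},\var{cost})$
\STATE \quad \textbf{if} $P_i=P^*$ \textbf{then} add $s$ to $\var{own}$
  \textbf{else} $\var{rival}\gets\max\{\var{rival},s\}$
\STATE \textbf{reject} unless
  $(\var{votes},\var{support},\var{seats})=(n,N,\kappa)$
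\STATE \textbf{accept} if $\var{cost}\le K$ and, respectively,
  $\var{own}\ge\ell$, $\var{own}\le\ell$, $\var{own}>\var{rival}$, or
  $\var{own}<\var{rival}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\R$ be a divisor sequence method, LRM, or FPTP. Then $\R$-AB, $\R$-DAB,
$\R$-AWB, and $\R$-DAWB are in~$\p$.
\end{theorem}

\begin{proof}
Consider a run that passes line~7. Its guesses $x_1,\dots,x_m$ form a vote
distribution with total support $N$ in which exactly $\kappa$ claims lie at or
before $c$. These are the first $\kappa$ claims, so by Lemma~\ref{lem:claims}
each $s$ is the true seat count of its party. Moreover,
$\var{cost}=\sum_i\max\{p_i-x_i,0\}$ is the least number of vote changes that
produces this distribution: each party must give up its surplus, and the
surpluses exactly fill the deficits. Conversely, every vote distribution with a
defined allocation is guessed by a run that passes line~7, namely the run in
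which $N$ is its total support and $c$ is its $\kappa$-th claim. Hence some run
accepts if and only if some campaign succeeds.

The algorithm forgets each $x$ after using it. Its state thus consists of a
constant number of integers in $[mn]_0$ and the current line. There are
polynomially many states, and the successors of a state can be computed in
polynomial time. Breadth-first search on the states decides whether some run
accepts.
\end{proof}

The accepting path found by the search spells out a successful campaign.

\subsection{Multi-District Case}\label{sec:multi}

Three of the four multi-district goals need no new idea.

\begin{theorem}\label{thm:multi}
Let $\R$ be a divisor sequence method, LRM, or FPTP. Then $\R$-MAB, $\R$-DMAB,
and $\R$-DMAWB are in~$\p$.
\end{theorem}

\begin{proof}
Guess a party $Q$ at the start, and change the else-branch of line~6 so that it
adds $s$ to $\var{rival}$ if $P_i=Q$. Execute lines~2--7 for each district in
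turn. As before, the runs that reach line~8 describe exactly the possible vote
distributions in the districts. At that point $\var{cost}$ is the total cost,
$\var{own}=\alpha(P^*)$, and $\var{rival}=\alpha(Q)$ (or $0$ if $Q=P^*$). So
line~8 tests the three goals correctly. The state still consists of a constant
number of polynomially bounded integers.\footnote{One may prefer to admit
campaigns after which no party qualifies in a district, leaving its seats
vacant. Theorems~\ref{thm:main} and~\ref{thm:multi} still hold: allow the guess
$N=0$, and in that case use $s=0$ and test for $(n,0,0)$ in line~7.}
\end{proof}

Theorems~7 and~9 of~\cite{Tamper} state that $\R$-DMAWB is \np-hard, and
\wone-hard with respect to the number of districts, for divisor sequence methods
and LRM. By Theorem~\ref{thm:multi}, they would imply $\p=\np$ and $\fpt=\wone$,
respectively. In both reductions a challenger overtakes the distinguished party
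by gaining $k$ seats, and it can afford these seats whether or not a vertex
cover or a packing exists. The instance was encoded in the requirement that many
other parties each lose a seat, and the destructive goal does not impose that
requirement.

The constructive winner goal does impose it, and this problem is hard.

\begin{theorem}\label{thm:hard}
Let $\R$ be a divisor sequence method or LRM. Then $\R$-MAWB is \np-complete,
even if each district has at most three seats, at most three changed votes, and
a number of votes bounded by a constant that depends only on $d_1$ and $d_2$ (an
absolute constant for LRM). It is also \wone-hard with respect to the number of
districts. Both statements hold with all thresholds equal to zero.
\end{theorem}

\begin{proof}
Membership in \np{} is clear. We reduce from the following problem. We are given
items $e$ with unary sizes $u_e\in[b]$, bins $t\in[r]$ with nonempty lists $U_t$
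of admissible items, and an integer $k$ with $2\le k\le r$. Each item $e$ is on
$\deg(e)\le k$ lists. We must choose $k$ bins and put every item into a chosen
bin that admits it, with total size at most $b$ in each bin.

\textsc{Unary-Bin-Packing} is the case where $r=k$ and every bin admits every
item. \textsc{Vertex-Cover} with maximum degree three is the case where the bins
are the non-isolated vertices, each admits its incident edges, all sizes
are~$1$, and $b=3$.

\smallskip\noindent\emph{Construction.}
Let $\kappa_t=|U_t|$ and $L=b\max_t\kappa_t$. Fix an integer $\lambda\ge2$ with
$(\lambda+2)/d_2<\lambda/d_1$ (for LRM, let $\lambda=2$), and let $X=\lambda L$.
The budget is $K=kb$, and all thresholds are zero. There are two kinds of
districts.
\begin{enumerate}
\item Each bin $t$ gives a district with $\kappa_t$ seats. In it, $P^*$ has
$X-b$ votes, each \emph{item party} $e\in U_t$ has $X+u_e$ votes, and $2L$
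\emph{dummy parties}, which run nowhere else, have $X$ votes each.
\item An \emph{uncontested} district has one party, one seat, and two votes. A
\emph{blocker party} gets $k-1$ such districts, and each item party $e$ gets
$k-\deg(e)$ of them.
\end{enumerate}
Ties favor $P^*$ first and the dummy parties next.

\begin{claim}\label{cl}
If at most $L$ votes are changed in district $t$, then its seats go, one each,
to the $\kappa_t$ strongest parties. A party with fewer than $X$ votes gets no
seat, and neither does an item party with exactly $X$ votes.
\end{claim}

Indeed, at least $L\ge\kappa_t$ dummy parties still have at least $X$ votes, and
no party has more than $X+2L$. Also $f(X+2L,2)<f(X,1)$. For a divisor sequence
method this is the choice of $\lambda$, and for LRM it follows from
$N\ge2LX>2L\kappa_t$. So the first claims of these dummy parties precede every
claim with $j\ge2$, and they precede all claims of the parties named in the
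second sentence. Lemma~\ref{lem:claims} now gives Claim~\ref{cl}. In particular,
before the campaign every item party has exactly $k$ seats.

\smallskip\noindent\emph{Correctness.}
Suppose a packing exists. In each chosen bin's district, move $u_e$ votes to
$P^*$ from each item $e$ packed there. Then move further votes from any one item
party until $P^*$ has gained exactly $b$. Some item party now has at most $X$
votes (even if the bin is empty, as $u_e\le b$). So fewer than $\kappa_t$
parties precede $P^*$, and $P^*$ gets a seat. In total, $P^*$ has $k$ seats. By
Claim~\ref{cl}, each item party loses the seat of its bin and gains none, and
each dummy party has at most one seat. The blocker has $k-1$ seats, so $P^*$
wins.

Conversely, consider a successful campaign that changes $y_t$ votes in district
$t$ and gives $P^*$ exactly $s_t$ seats there. If $y_t>L$, then $y_t>bs_t$. If
$y_t\le L$, then Claim~\ref{cl} gives $s_t\le1$ and $y_t\ge bs_t$. Since $P^*$
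beats the blocker,
\[
kb\;\ge\;\sum_t y_t\;\ge\;b\sum_t s_t\;\ge\;kb .
\]
Equality holds throughout. Thus $P^*$ has one seat in each of exactly $k$
districts, exactly $b$ votes are changed in each of them, and no other vote is
changed. All changed votes go to $P^*$, which needs $X$ votes for a seat. Hence
only item parties have more than $X$ votes, and those that do keep their seats.
Every item party $e$ must lose a seat, so it gives up at least $u_e$ votes in
one of the $k$ districts. Putting $e$ into that bin yields a packing.

\smallskip\noindent\emph{Parameters.}
The construction takes polynomial time. For \textsc{Vertex-Cover}, we have
$\kappa_t\le3$ and $L\le9$, so each district has $O(\lambda)$ votes, and a
successful campaign changes at most $b=3$ of them. For
\textsc{Unary-Bin-Packing}, $\deg(e)=k$ for all items, so there are $2k-1$
districts.
\end{proof}

Under FPTP, winner bribery expresses bin packing directly.

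\begin{theorem}\label{thm:fptp}
FPTP-MAWB is \np-complete, and \wone-hard with respect to the number of parties.
It is in \fpt{} with respect to the number of districts.
\end{theorem}

\begin{proof}
Membership in \np{} is clear. Given an instance of \textsc{Unary-Bin-Packing},
create $P^*$ and $k$ bin parties. Let $P^*$ run alone in a district with $b+1$
seats. For each item $e$, create a district with $u_e$ seats in which only the
bin parties run. Each district has threshold zero and $b+k+2$ arbitrary votes,
and the budget is the total number of votes. A campaign can give each item's
district to any bin party, and $P^*$ wins if and only if no bin party gets more
than $b$ seats. This proves both hardness claims.

Now let there be $q$ districts. Theorem~\ref{thm:main} gives the least cost of
making a given party win a given district (the cost is infinite if the party
does not run there). Try all ways of splitting the districts into a block for
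$P^*$ and further nonempty blocks, each with fewer seats than that of $P^*$.
There are at most $(q+1)^q$ such splits. For each, a minimum-cost bipartite
matching finds the cheapest way of giving the further blocks to distinct rivals.
Accept if, for some split, this cost plus the cost of the block of $P^*$ is at
most~$K$.
\end{proof}

Theorem~10 of~\cite{Tamper} states \wone-hardness of FPTP-MAWB with respect to
the number of districts. Its reduction, like ours, creates a district for each
item, so the parameter that it bounds is the number of parties.

\section{Second-Chance Mode}

In the \emph{second-chance mode}, qualification is still decided by top choices,
but every vote then supports the qualified party that it ranks highest. A method
is \emph{majority-consistent} if a party with the highest support never gets
fewer seats than a party with less support. If there is just one seat, such a
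method gives it to the party with strictly highest support whenever there is
one.

\begin{theorem}\label{thm:second}
Let $\R$ be majority-consistent. In the second-chance mode, all eight bribery
problems for $\R$ are \np-hard. They are \np-complete if $\R$ is computable in
polynomial time.
\end{theorem}

\begin{proof}
Only hardness needs proof, and one district suffices. Given an instance of
\textsc{Hitting-Set}, let $M=2K+1$, $T=rM+K$, and $W=(3+|U|-K)T$. The parties
are $A$, $B$, $Z$, and the elements of $U$. There is one seat, the threshold is
$T+1$, and the budget is $K$. The votes are
\[
\begin{array}{rll}
W & \text{votes } A\succ\cdots, &\\
3T & \text{votes } B\succ\cdots, &\\
T & \text{votes } u\succ B\succ\cdots & \text{for each } u\in U,\\
M & \text{votes } Z\succ S_j\succ B\succ\cdots & \text{for each } j\in[r],
\end{array}
\]
where $S_j$ stands for its elements in any order.

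After any campaign, $A$ and $B$ qualify, $Z$ does not, and the set $H$ of
qualified elements has size at most $K$. The support of $A$ lies between $W-K$
and $W+K$. The support of each element is at most $T+rM+K=2T<W-K$. So if $A$ and
$B$ have different supports, the stronger of the two gets the seat.

If there is a hitting set of size $K$, move one vote from $B$ to each of its
elements. Then $A$ has support $W$, and $B$ has support $3T-K+(|U|-K)T=W-K$. So
$A$ gets the seat. If there is no such hitting set, then after any campaign $H$
misses some $S_j$. The support of $B$ is then at least $3T+(|U|-K)T+M-K=W+K+1$,
so $B$ gets the seat.

For the constructive problems take $P^*=A$ and $\ell=1$, and for the destructive
ones take $P^*=B$ and $\ell=0$.
\end{proof}

\section{Conclusion and Future Work}

Table~\ref{tab} summarizes the classification. All its polynomial-time entries
have the same cause: given the total support and the cutoff, a party's seats
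depend only on its own votes, and the goal can be tested with a constant number
of counters. Multi-district winner bribery would need a counter for every rival.
In the second-chance mode, a party's support depends on which other parties
qualify.

\begin{table}[h]
\centering\small
\caption{Complexity of bribery in apportionment elections. An asterisk marks an
entry that corrects~\cite{Tamper}. The last column holds for all
majority-consistent methods.}\label{tab}
\begin{tabular}{llll}
\toprule
& \multicolumn{2}{c}{Top-choice mode} & Second-chance\\
& FPTP & divisor sequence, LRM & (Thm~\ref{thm:second})\\
\midrule
AB, DAB, AWB, DAWB & \p{} (Thm~\ref{thm:main}) & \p{} (Thm~\ref{thm:main})
 & \np-hard\\
MAB, DMAB & \p{} (Thm~\ref{thm:multi}) & \p{} (Thm~\ref{thm:multi})
 & \np-hard\\
DMAWB & \p{} (Thm~\ref{thm:multi}) & \p$^*$ (Thm~\ref{thm:multi}) & \np-hard\\
MAWB & \np-compl.\ (Thm~\ref{thm:fptp}) & \np-compl.\ (Thm~\ref{thm:hard})
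 & \np-hard\\
\quad by number of districts & \fpt$^*$ (Thm~\ref{thm:fptp})
 & \wone-hard (Thm~\ref{thm:hard}) & \\
\bottomrule
\end{tabular}
\end{table}

Two questions remain. We have not tried to optimize running times, and a
practical algorithm for DMAWB would be useful. Also, Theorem~\ref{thm:fptp}
treats the parameter ``number of parties'' only for FPTP. It would be
interesting to settle this parameter for the proportional methods without
thresholds.

\end{document}
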